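\documentclass[english]{lipics-v2021}
\nolinenumbers
\usepackage{amsmath,amsfonts,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sS}{\mathcal{S}}

\title{Simple Lower Bounds for Intersection Reporting among Flat Objects}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[100]{Theory of computation~Computational geometry}
\keywords{Intersection Searching, Pointer Machine, Data Structure Lower Bounds}

\begin{document}

\maketitle

\begin{abstract}
In 2023, Afshani and Cheng~\cite{ac23} proved that a pointer machine needs
$n^{2(d-1)-o(1)}$ space to report, in $n^{o(1)}+O(k)$ time, the $k$ out of $n$
hyperslabs in $\R^d$ that meet a query line. They also proved a bound of
$n^{6-o(1)}$ for triangle-triangle intersection reporting in $\R^4$.
Their argument uses a random input and estimates the volumes of intersections of
multivariate polynomial slabs.

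We give a short, deterministic and self-contained proof of both results.
We encode univariate polynomials as flats and planar grid points as hyperslabs, so
that a flat meets a hyperslab exactly when the polynomial passes through the point.
The only algebraic fact needed is that a nonzero polynomial has no more roots than
its degree. The proof improves both space-time tradeoffs. It also applies to
$t$-dimensional queries among $(d-t)$-dimensional inputs for every $1\le t<d$,
a case that was left open in~\cite{ac23}.
\end{abstract}

\section{Introduction}

How much memory does it take to store $n$ triangles in $\R^3$ so that the ones
pierced by a query line can be listed quickly? A line has four degrees of freedom,
and the standard solutions with fast queries use about $n^4$ space.
Afshani and Cheng~\cite{ac23} showed that this is necessary on a pointer machine.
In this paper we explain their bound by an elementary observation: lines among
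triangles in space can imitate cubic polynomials among points in the plane.

\subsection{Background and Previous Results}

Throughout, $n$ is the number of input objects and $k$ is the number of them that
meet the query. A data structure has space $S(n)$ and query time $Q(n)+O(k)$,
where $Q(n)\ge1$. The dimension $d$ is a constant, and $\sigma>0$ is an
arbitrarily small constant.

For lines among triangles in $\R^3$, semialgebraic range searching gives the
tradeoff $S(n)Q(n)^4=O(n^{4+\sigma})$~\cite{am94}. Ezra and Sharir~\cite{es22i}
beat it with a structure that has $S(n)=O(n^{3/2+\sigma})$ and
$Q(n)=O(n^{1/2+\sigma})$, and asked whether $S(n)Q(n)^3=O(n^{3+\sigma})$ is
achievable for all amounts of space. Related structures followed for simplices in
$\R^4$~\cite{es22ii} and for flat semialgebraic objects~\cite{aaeks22}.

Afshani and Cheng~\cite{ac23} ruled out such a tradeoff in the pointer machine
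model. Extending their work on semialgebraic ranges~\cite{ac21,ac22}, they showed
\begin{equation}\label{eq:old}
  S(n)=\Omega\left(\frac{n^{2(d-1)-o(1)}}{Q(n)^{4(3d-1)(d-1)-1}}\right)
  \qquad\text{and}\qquad
  S(n)=\Omega\left(\frac{n^{6-o(1)}}{Q(n)^{125}}\right)
\end{equation}
for line-hyperslab intersection reporting in $\R^d$ and for triangle-triangle
intersection reporting in $\R^4$, respectively. We know of no other proof of these
bounds. They posed the case of $t$-dimensional queries and $(d-t)$-dimensional
inputs, for general $t$, as an open problem.

\subsection{Our Results}

Let $1\le t<d$, and let $\beta=(t+1)(d-t)$ be the number of degrees of freedom of
a $t$-flat in $\R^d$. We prove that reporting the $(d-t)$-dimensional hyperslabs
met by a query $t$-flat requires
\[
  S(n)=\Omega\left(\frac{n^{\beta}}{Q(n)^{\beta(\beta+1)/2-1}}\right)
\]
on a pointer machine, and that the same holds for simplices of these dimensions.
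For the two problems in Eq.~(\ref{eq:old}), this reads
\[
  S(n)=\Omega\left(\frac{n^{2(d-1)}}{Q(n)^{(2d-1)(d-1)-1}}\right)
  \qquad\text{and}\qquad
  S(n)=\Omega\left(\frac{n^{6}}{Q(n)^{20}}\right).
\]
These bounds imply Eq.~(\ref{eq:old}) for every $Q(n)$, since they lose no
$n^{o(1)}$ factor and have smaller exponents on $Q(n)$. For lines in $\R^3$, the
exponent drops from $63$ to $9$.

\subsection{Technical Contributions}

The proof in~\cite{ac23} samples its input from a full-dimensional box in a
parameter space of hyperslabs. There, a query is a thin neighborhood of the zero
set of a determinant, and the hard step is to show that two such neighborhoods
overlap in small volume. This is done by slicing down to two variables and applying
a quantitative interpolation lemma based on resultants.

We avoid this step by taking the input from a two-parameter family of hyperslabs,
on which the intersection condition involves just one univariate polynomial.
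The idea is already visible in $\R^3$, with coordinates $(u,z_0,z_1)$. The line
\[
  z_0=a_0+a_2u,\qquad z_1=a_1+a_3u
\]
crosses the plane $u=x^2$ at a point where
\[
  z_0+xz_1=a_0+a_1x+a_2x^2+a_3x^3=:P(x).
\]
When all parameters are integers, the line therefore meets the strip
$\{u=x^2,\ |z_0+xz_1-y|\le 1/3\}$ if and only if $P(x)=y$.
So two different lines have at most three of these strips in common, and there is no
volume to estimate.

This encoding is our contribution, and the other ingredients are known.
The pointer machine argument is due to Chazelle~\cite{c90} and to Chazelle and
Rosenberg~\cite{cr96}. The configuration of grid points and polynomials is the
familiar higher-degree version of Elekes's point-line construction~\cite{e02}.
Cutting a polynomial into blocks of coefficients, as we do in
Eq.~(\ref{eq:identity}), is the device behind Kronecker substitution and the
evaluation scheme of Paterson and Stockmeyer~\cite{ps73}.
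Two other papers of Afshani and Cheng are also close to ours.
In~\cite{ac23s} they simplified the lower bound for simplex range reporting by
replacing random points with an integer grid. In~\cite{ac21} they used random points
to prove a lower bound for planar slabs around polynomials of degree $\Delta$, and
for $\Delta=\beta-1$ it has the same exponents as ours.
The proof below does not rely on any cited result.

\section{Preliminaries}

\subsection{The Pointer Machine Model}

We work in the same model as~\cite{ac23}. A data structure is a directed graph with
at most $S(n)$ nodes, one of which is the root. A node stores at most one input
object and has at most two outgoing pointers. A query begins at the root and reaches
new nodes only by following pointers out of nodes that it has already visited. For
each object it reports, it must visit a node storing that object. Query time
$Q(n)+O(k)$ means that at most $Q(n)+ck$ nodes are visited, for some constant
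integer $c\ge1$. All other computation is free.

\subsection{A Lower Bound Framework for Reporting}

We need the following special case of the framework of~\cite{c90,cr96}.
We include a proof to keep the paper self-contained.

\begin{theorem}\label{thm:fw}
Let $\beta\ge2$ be a constant integer and let $r\ge Q(n)$ be an integer.
Suppose that for some input of $n$ objects there are $m$ queries such that
\begin{enumerate}
  \item\label{cond:large} each query reports exactly $\beta r$ objects;
  \item\label{cond:small} any two of the queries report fewer than $\beta$ objects
        in common.
\end{enumerate}
Then $S(n)=\Omega(mr)$.
\end{theorem}

\begin{proof}
Fix one of the queries. The pointers by which it first reaches each node form a
rooted tree with at most $Q(n)+c\beta r\le(c+1)\beta r$ nodes. A depth-first walk
around this tree takes fewer than $2(c+1)\beta r$ steps. List the $\beta r$ reported
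objects in the order in which the walk first encounters them, and cut the list into
$r$ \emph{groups} of $\beta$ consecutive objects. The \emph{stretch} of a group is
the part of the walk between the first encounters with its first and last objects.

Different stretches share no step, so at least $r/2$ of them have at most
$L=4(c+1)\beta$ steps. Such a stretch covers a subtree with at most $L$ edges. Hence
each object in its group can be reached from the topmost node $v$ of that subtree by
following at most $L$ pointers. Charge the group to $v$.

Over all queries we charge at least $mr/2$ groups. They are distinct as sets of
objects: groups of the same query are disjoint, and groups of different queries
differ by Condition~\ref{cond:small}. Fewer than $2^{L+1}$ objects can be reached
from a given node by following at most $L$ pointers, so each node is charged at most
$2^{(L+1)\beta}=O(1)$ times. Thus there are $\Omega(mr)$ nodes.
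\end{proof}

\section{Lower Bounds for Flat Intersection Reporting}

Fix $1\le t<d$, and put $s=d-t$ and $\beta=(t+1)s\ge2$. We first describe the
encoding, then choose the inputs and queries, and finally apply
Theorem~\ref{thm:fw}.

\subsection{A Reduction from Point-polynomial Incidences to Flat-hyperslab
Intersections}

\begin{definition}[Flat-hyperslab Intersection Reporting~\cite{ac23}]
An \emph{$s$-dimensional hyperslab} is the closed region of an $s$-flat that lies
between two parallel $(s-1)$-flats. The \emph{$t$-flat-hyperslab intersection
reporting} problem asks to store a set $\sS$ of $n$ hyperslabs of dimension $d-t$
in $\R^d$, so that the members of $\sS$ meeting a query $t$-flat can be listed.
\end{definition}

Write a point of $\R^d$ as $(u,z)$, where $u=(u_1,\dots,u_t)$ and
$z=(z_0,\dots,z_{s-1})$. To a polynomial $P(X)=\sum_{e=0}^{\beta-1}a_eX^e$ with
integer coefficients, we assign the $t$-flat
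\[
  \gamma_P=\Bigl\{(u,z):\ z_j=a_j+\sum_{i=1}^{t}a_{is+j}\,u_i
           \ \text{ for } j=0,\dots,s-1\Bigr\}.
\]
To a pair of integers $(x,y)$ with $x\ge1$, we assign the $s$-dimensional hyperslab
\[
  H_{x,y}=\Bigl\{(u,z):\ u=(x^{s},x^{2s},\dots,x^{ts}),\quad
          \Bigl|\sum_{j=0}^{s-1}z_jx^j-y\Bigr|\le\frac13\Bigr\}.
\]
These hyperslabs are pairwise disjoint, because a point of $H_{x,y}$ determines
first $x$ and then $y$. The \emph{central flat} of $H_{x,y}$ is the $(s-1)$-flat
inside it on which $\sum_j z_jx^j=y$.

\begin{lemma}\label{lem:red}
The flat $\gamma_P$ meets $H_{x,y}$ if and only if $P(x)=y$. In that case the
intersection is a single point of the central flat.
\end{lemma}

\begin{proof}
Exactly one point of $\gamma_P$ has $u=(x^s,\dots,x^{ts})$. At this point,
\begin{equation}\label{eq:identity}
  \sum_{j=0}^{s-1}z_jx^j=\sum_{j=0}^{s-1}\sum_{i=0}^{t}a_{is+j}\,x^{is+j}=P(x),
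\end{equation}
since $is+j$ takes each value in $\{0,\dots,\beta-1\}$ once. The point thus lies in
$H_{x,y}$ if and only if $|P(x)-y|\le1/3$. As $P(x)$ and $y$ are integers, this
means $P(x)=y$.
\end{proof}

\subsection{Construction of Inputs and Queries}\label{sec:construction}

Let $r=\lceil Q(n)\rceil$ and $q=\beta r$. Assume for now that $q\le n$, and let
$h=\lfloor n/q\rfloor\ge n/(2q)$. The input $\sS$ consists of the hyperslabs
\[
  H_{x,y}\qquad\text{for } 1\le x\le q \text{ and } 0\le y<h,
\]
together with $H_{x,h}$ for $1\le x\le n-qh$, which only serve to make $|\sS|=n$.
The queries are the flats $\gamma_P$ for all polynomials $P$ whose integer
coefficients satisfy
\[
  0\le a_e<\frac{h}{\beta q^e}\qquad\text{for } e=0,\dots,\beta-1.
\]
There are $\lceil h/(\beta q^e)\rceil$ choices for $a_e$, so the number of queries is
\begin{equation}\label{eq:m}
  m\ \ge\ \prod_{e=0}^{\beta-1}\frac{h}{\beta q^e}
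   \ \ge\ \prod_{e=0}^{\beta-1}\frac{n}{2\beta q^{e+1}}
   \ =\ \frac{n^\beta}{(2\beta)^\beta\,q^{\beta(\beta+1)/2}}.
\end{equation}

\begin{observation}\label{ob:output}
Each query meets exactly $q$ members of $\sS$, and any two queries meet fewer than
$\beta$ members in common.
\end{observation}

\begin{proof}
Every $H_{x,y}\in\sS$ has $1\le x\le q$. For such $x$, each of the $\beta$ terms
$a_ex^e$ is an integer in $[0,h/\beta)$, so $P(x)$ is an integer in $[0,h)$.
By Lemma~\ref{lem:red}, the output of $\gamma_P$ is
$\{H_{x,P(x)}:1\le x\le q\}$. If $P\ne P'$, then $P-P'$ has at most $\beta-1$
roots, so the outputs of $\gamma_P$ and $\gamma_{P'}$ share at most $\beta-1$
members.
\end{proof}

The same instance serves for bounded objects.

\begin{observation}\label{ob:simplex}
The inputs can be replaced by $s$-simplices, or the queries by $t$-simplices, or
both, without changing which queries meet which inputs.
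\end{observation}

\begin{proof}
By Lemma~\ref{lem:red}, inputs and queries meet in finitely many points. It suffices
to shrink each object to a simplex that keeps all the intersection points on it.
For a query flat, take any sufficiently large $t$-simplex in it. For an input $H$,
take an $(s-1)$-simplex in its central flat that contains these points, and form the
convex hull with one point of $H$ off the central flat.
\end{proof}

\subsection{Applying the Framework}

Since $q=\beta r$, Observation~\ref{ob:output} gives both conditions of
Theorem~\ref{thm:fw}. Both $r$ and $q$ are $\Theta(Q(n))$, so Eq.~(\ref{eq:m})
yields
\[
  S(n)=\Omega(mr)=\Omega\left(\frac{n^\beta}{Q(n)^{\beta(\beta+1)/2-1}}\right).
\]
It remains to consider $q>n$. Then $Q(n)=\Omega(n)$, and
$\beta(\beta+1)/2-1\ge\beta$ because $\beta\ge2$. The fraction above is therefore
$O(1)$, and the bound holds trivially. Together with
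Observation~\ref{ob:simplex}, this proves our main result.

\begin{theorem}\label{thm:main}
Let $1\le t<d$ and $\beta=(t+1)(d-t)$. A pointer machine data structure for
$t$-flat-hyperslab intersection reporting in $\R^d$ with query time $Q(n)+O(k)$
needs space
\[
  S(n)=\Omega\left(\frac{n^{\beta}}{Q(n)^{\beta(\beta+1)/2-1}}\right),
\]
even if the inputs are pairwise disjoint. The same bound holds when the inputs are
$(d-t)$-simplices and the queries are $t$-flats or $t$-simplices.
\end{theorem}

Taking $t=1$, and then $t=2$ and $d=4$, we recover the two theorems of~\cite{ac23}
in a stronger form.

\begin{corollary}\label{cor:line}
On a pointer machine, reporting the $(d-1)$-dimensional hyperslabs or simplices in
$\R^d$ that meet a query line requires
$S(n)=\Omega\bigl(n^{2(d-1)}/Q(n)^{(2d-1)(d-1)-1}\bigr)$.
\end{corollary}

\begin{corollary}\label{cor:tri}
On a pointer machine, reporting the triangles in $\R^4$ that meet a query triangle
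requires $S(n)=\Omega\bigl(n^{6}/Q(n)^{20}\bigr)$.
\end{corollary}

\section{Conclusion and Open Problems}

Intersections between flat objects of complementary dimensions can reproduce the
incidences between grid points and polynomials with $\beta=(t+1)(d-t)$
coefficients. This forces $n^{\beta-o(1)}$ space whenever $Q(n)=n^{o(1)}$, for
every $1\le t<d$.

The right dependence on $Q(n)$ remains open. For segments among tetrahedra in
$\R^4$, for example, Theorem~\ref{thm:main} gives $\Omega(n^6/Q(n)^{20})$, while
the structure of Ezra and Sharir~\cite{es22ii} uses roughly $n^6/Q(n)^8$ space for
query times up to about $\sqrt n$. Our argument also depends on queries having
large outputs, so it says nothing about detecting an intersection or about finding
only the first object hit by a ray.

\end{document}
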